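\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[numbers]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\eps{\varepsilon}
\def\hyp{\mathscr{H}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\bbR{\mathbb{R}}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\HC{\mathrm{HC}}
\def\TV{\mathrm{TV}}
\def\Poi{\mathrm{Poi}}
\def\iid{\stackrel{\rm iid}{\sim}}

\title{Detection of Sparse Mixtures:\\ Capacity and the Universality of Higher Criticism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a sparse mixture can be detected adaptively. The null distribution is arbitrary, and the signal distribution is an unknown mixture over an arbitrary family. We show that one test can attain the detection boundary of the likelihood ratio test for all these mixtures if and only if a certain capacity, the value of a convex program, is $n^{o(1)}$. Whenever this is so, higher criticism applied to a single real-valued transform of the observations is such a test. Under mild conditions the capacity is also, up to a logarithmic factor, the price of adaptation in sample size. For location mixtures with a bounded unimodal base density, adaptation is possible exactly when all moments are finite. With power-law tails of index $a$ the price is $n^{1/(2a+2)}$ up to logarithmic factors. For Gaussian location mixtures, adaptation is possible exactly when the dimension is $o(\log n)$.
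\end{abstract}

\section{Introduction}

We study the detection of a sparse mixture whose signal distribution is unknown. Let $P$ be a distribution on a measurable space $\cX$, and let $\{Q_\theta:\theta\in\Theta\}$ be a family of distributions on $\cX$. Both are known and may change with $n$. For a distribution $\pi$ on $\Theta$, write $Q_\pi=\int Q_\theta\,\pi(d\theta)$. We test
\begin{equation}\label{h0}
\hyp_0^n: X_1,\dots,X_n\iid P
\end{equation}
against
\begin{equation}\label{h1}
\hyp_1^n: X_1,\dots,X_n\iid (1-\eps)P+\eps Q_\pi ,
\end{equation}
where $\eps$ and $\pi$ are unknown. Throughout, an \emph{alternative} is a pair $(\eps,\pi)$ with $\eps\le n^{-1/2}$. This is the usual sparse regime, $\eps=n^{-\beta}$ with $\beta\ge1/2$. Our only standing assumption is that $P$ and the $Q_\theta$ have densities $p$ and $q_\theta$ with respect to a common $\sigma$-finite measure, with $q_\theta(x)$ jointly measurable. The leading example is the location model $P=F$, $Q_\theta=F(\cdot-\theta)$, in which $\pi$ is the distribution of the effect sizes.

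The benchmark is the likelihood ratio test, an oracle that knows $(\eps,\pi)$. Its behavior is governed by the information
\[
\cH=n\int\Big(\sqrt{(1-\eps)p+\eps q_\pi}-\sqrt p\Big)^2 .
\]
It is asymptotically powerful when $\cH\to\infty$ and powerless when $\cH\to0$; see, e.g., \citep{caiwu}. Fix a level $\alpha\in(0,1/2)$. The \emph{price of adaptation} $\lambda_n$ is the infimum of the $\lambda\ge1$ for which some level-$\alpha$ test has power at least $1-\alpha$ against every alternative with $\cH\ge\lambda$. Thus it is the factor in sample size lost by not knowing the alternative. A sequence of level-$\alpha$ tests is \emph{first-order optimal} if, for every $\gamma>0$, its power tends to $1$ uniformly over the alternatives with $\cH\ge n^\gamma$. This amounts to attaining the detection boundary for every sequence of mixing distributions (Remark~\ref{rem:beta}).

\subsection{Threshold tests and scan tests}

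For the normal location model with a single effect size, Ingster \citep{ingster} found the detection boundary, and Donoho and Jin \citep{dj} showed that higher criticism (HC) attains it adaptively. Cai, Jeng and Jin \citep{cjj} extended this to normally distributed effects. Cai and Wu \citep{caiwu} extended it to general signals under a normal null, assuming that the normalized log-likelihood ratio converges; see also \citep{lifithian}. Ditzhaus \citep{ditzhaus} gave sufficient conditions for other nulls. Arias-Castro and Ying \citep{acy} showed that HC can fail. With power-law noise and a single effect size, threshold tests fall short of the boundary, while a scan over intervals attains it.

On general sample spaces, Kotekal \citep{kotekal} derived the boundary from a large deviation principle. He also gave a sufficient condition for the optimality of HC applied to the likelihood ratios of the observations, a statistic due to Gao and Ma \citep{gaoma}. That statistic adapts to $\eps$, but it requires the signal distribution. As \citep{kotekal} points out, it is not clear in general that any univariate reduction of the data makes HC optimal.

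These works give sufficient conditions for the optimality of particular tests. They leave two questions open. For which models does an adaptive test exist? And when one exists, what form can it take? We answer both.

\subsection{Capacity}

Let $m=np$. For nonnegative integrable functions $g,h$ on $\cX$, define, with $0/0=0$,
\[
|g|=\int g,\qquad \langle g,h\rangle=\int\frac{gh}{m},\qquad \|g\|^2=\langle g,g\rangle,\qquad I(g)=\int\frac{g^2}{m+g}.
\]
We call $g=n\eps q_\pi$ the \emph{intensity} of the alternative \eqref{h1}. The quantity $I(g)$ is a convenient substitute for $\cH$. Define $t_\theta$ by $I(t_\theta q_\theta)=1$, and set
\[
g_\theta=t_\theta q_\theta,\qquad g_\nu=\int g_\theta\,\nu(d\theta)\quad\text{for a finite measure $\nu$ on $\Theta$.}
\]
So $t_\theta$ is the number of observations from $Q_\theta$ that the oracle can just detect. The \emph{capacity} of the model is
\begin{equation}\label{capacity}
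\Lambda_n=\sup\big\{\nu(\Theta): I(g_\nu)\le1\big\}.
\end{equation}
It measures how much barely detectable signal can be spread over the family while the total remains barely detectable. Since $I$ is convex, \eqref{capacity} is a convex program.

Our main result is that, in every model and for every $n$,
\begin{equation}\label{main}
c\,\Lambda_n^{2/3}\le\lambda_n\le C\,\Lambda_n^2 ,
\end{equation}
where $c,C>0$ depend only on $\alpha$. Neither exponent can be improved. The upper bound is attained by one sum $\sum_i\psi(X_i)$ and, up to logarithms, by HC applied to $\psi(X_1),\dots,\psi(X_n)$. Hence \emph{if any test is first-order optimal, then so is higher criticism on a single transform of the data}. Under mild conditions, adding a scan closes the gap in \eqref{main}, and $\lambda_n$ equals $\Lambda_n$ up to a logarithmic factor.

Several of our tools are classical. Testing against a convex set of alternatives by a sum statistic goes back to Le Cam and Birg\'e; see \citep{lecam,gjn}. Pairing a sum with a maximum is common in the Gaussian sequence model \citep{abdl}. Replacing a score by one of its level sets at a logarithmic cost appears in \citep{bnop}. In the Gaussian sequence model, Wei, Wainwright and Guntuboyina \citep{wwg} bound the testing radius of convex cones, and Abdalla, Paouris and Vershynin \citep{apv} study a functional that, like \eqref{capacity}, is optimized over priors. Their upper and lower bounds match for particular sets or under regularity conditions. To our knowledge, the capacity \eqref{capacity} and the assumption-free lower bound in \eqref{main} are new.

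\subsection{Content}

In Section~\ref{sec:price} we prove \eqref{main} and the criterion for adaptation. In Section~\ref{sec:scan} we add a scan, and we show that the exponents in \eqref{main} are sharp. In Section~\ref{sec:examples} we treat unimodal, power-law and multivariate Gaussian models. Section~\ref{sec:discussion} lists what remains open. We take $n\ge2$ and often write $\Lambda$ for $\Lambda_n$. Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line.

\section{Capacity and the price of adaptation}\label{sec:price}

\subsection{The information functional}

\begin{lem}\label{lem:I}
Let $g,h$ be nonnegative and integrable.
\begin{enumerate}
\item[(a)] $I$ is convex and $I(g)+I(h)\le I(g+h)\le I(g)+|h|$. For $s\ge1$, $sI(g)\le I(sg)\le s^2I(g)$.
\item[(b)] $I(g)\le\|g\|^2$, and $(\int_Ag)^2\le I(g)\,(nP(A)+\int_Ag)$ for every measurable set $A$.
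\item[(c)] $I(g)=\max_{0\le\psi\le1}J(\psi,g)$, where $J(\psi,g)=\int(2\psi-\psi^2)g-\int\psi^2m$.
\item[(d)] An alternative with intensity $g$ satisfies $\frac12\sqrt{I(g)}-1\le\sqrt{\cH}\le\sqrt{I(g)}+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $z\mapsto z^2/(m+z)$ is convex, vanishes at $0$, has derivative in $[0,1]$, and has a nonincreasing ratio to $z^2$. This gives (a). The first part of (b) is immediate and the second is the Cauchy--Schwarz inequality. In (c), the integrand is maximized at $\psi=g/(m+g)$. For (d), note that $\sqrt\cH$ is the $L^2$ distance between $\sqrt{(1-\eps)m+g}$ and $\sqrt m$. We have
\begin{equation}\label{thin}
\int\Big(\sqrt{m+g}-\sqrt{(1-\eps)m+g}\Big)^2\le\int\frac{\eps^2m^2}{m+g}\le n\eps^2\le1,
\end{equation}
while $\int(\sqrt{m+g}-\sqrt m)^2$ lies between $I(g)/4$ and $I(g)$. Apply the triangle inequality.
\end{proof}

By (a), $t_\theta$ is well defined and measurable in $\theta$. By (a) and (b),
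\begin{equation}\label{t}
1\le t_\theta\le\frac{1+\sqrt{nP(A)}}{Q_\theta(A)}\quad\text{for every $A$, and in particular } t_\theta\le2\sqrt n .
\end{equation}
Also by (b), $I(g)\le1$ implies $|g|\le1+\sqrt n$. Hence $1\le\Lambda\le1+\sqrt n$.

The intensity of any alternative can be written as $g_\nu$, with $\nu(d\theta)=n\eps\,\pi(d\theta)/t_\theta$. Jensen's inequality gives $I(g_\nu/\nu(\Theta))\le1$, so by (a),
\begin{equation}\label{load}
\nu(\Theta)\ge\sqrt{I(g_\nu)}\quad\text{whenever } I(g_\nu)\ge1 .
\end{equation}
The same representation shows that, for any $S>0$,
\begin{equation}\label{caplow}
\Lambda\ge S/t\quad\text{whenever } I(Sq_\pi)\le1\text{ and } t_\theta\le t\text{ for $\pi$-almost all }\theta .
\end{equation}

\begin{rem}\label{rem:beta}
Let $\eps=n^{-\beta}$ and fix a sequence $(\pi_n)$. By (a) and (d), if the oracle is still powerful at some $\beta'>\beta$, then $\cH\ge c\,n^{\beta'-\beta}$ eventually. Conversely, if $\cH\ge n^\gamma$, then the oracle is powerful at $\beta+\gamma/3$. So the condition that $\cH\ge n^\gamma$ for some $\gamma>0$ describes the interior of the detectable region.
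\end{rem}

\subsection{Performance bounds}

A \emph{score} is a measurable function $\psi:\cX\to[0,1]$ with $\int\psi^2m\le1$. For example,
\[
\psi_\theta=\frac{g_\theta}{m+g_\theta}
\]
is a score, and $\int\psi_\theta g_\theta=1$. The next lemma provides one score that is correlated with all the $g_\theta$ at once.

\begin{lem}\label{lem:score}
There is a score $\psi_*$ such that $\int\psi_*g_\theta\ge1/(2\Lambda)$ for all $\theta\in\Theta$.
\end{lem}

\begin{proof}
If $\nu(\Theta)=\Lambda$, then $I(g_\nu)\ge1$, since otherwise a slightly larger multiple of $\nu$ would be feasible in \eqref{capacity}. These measures $\nu$ form a convex set, on which $J(\psi,g_\nu)$ is affine.

Take a probability measure equivalent to the dominating measure. In its $L^2$ space, the set $\{0\le\psi\le1\}$ is convex and weakly compact. On this set $J(\cdot,g_\nu)$ is concave, and it is norm continuous by dominated convergence, so it is weakly upper semicontinuous. Fan's minimax theorem \citep{fan} states that $\max\inf=\inf\max$ for a concave-convex function that is upper semicontinuous in the maximizing variable, when that variable ranges over a compact set. With Lemma~\ref{lem:I}(c), it yields $\psi$ such that $J(\psi,g_\nu)\ge1$ for all these $\nu$.

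Let $v=\int\psi^2m$. Taking $\nu=\Lambda\delta_\theta$ gives $2\Lambda\int\psi g_\theta\ge1+v$. Set $\psi_*=\psi/\max(1,\sqrt v)$.
\end{proof}

To a score $\psi$ we attach the sum statistic and the higher criticism statistic
\[
T(\psi)=\sum_{i=1}^n\psi(X_i)-\int\psi m,\qquad
\HC(\psi)=\sup_{s\in[0,1):\,p_s\le1/2}\frac{N_n(s)-np_s}{\sqrt{np_s(1-p_s)+1}},
\]
where $N_n(s)=\#\{i:\psi(X_i)>s\}$ and $p_s=P(\psi>s)$. The normalization of HC is that of \citep{acy}.

\begin{lem}\label{lem:tests}
Let $\psi$ be a score. For an alternative with intensity $g$, let $M=\int\psi g$ and $\kappa=M/(2+\log n)$.
\begin{enumerate}
\item[(a)] For $x\ge6$, $\bbP_0(T(\psi)\ge x)\le e^{-x}$. If also $M\ge2(1+x)$, then $\bbP_1(T(\psi)<x)\le8/M$.
\item[(b)] For $x>0$, $\bbP_0(\HC(\psi)\ge x)\le8(1+\log_2n)/x^2$. If $\kappa\ge2$, then $\bbP_1(\HC(\psi)<\kappa/4)\le32/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
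(a) Under the null the variance is at most $1$, and Bernstein's inequality gives the bound $\exp(-x^2/(2+2x/3))\le e^{-x}$. Under the alternative, the mean is $M-\eps\int\psi m\ge M-1$ by Cauchy--Schwarz, and the variance is at most $1+M$. Apply Chebyshev's inequality.

(b) Let $U_1,\dots,U_n$ be iid uniform on $[0,1]$, and let $Z(u)=\#\{i:U_i\le u\}-nu$. Under the null, the process $N_n(s)-np_s$ has the law of $Z(p_s)$. The process $Z(u)/(1-u)$ is a martingale with variance $nu/(1-u)$. So for $b\le1/2$, Doob's inequality gives $\bbP(\sup_{u\le b}Z(u)\ge z)\le2nb/z^2$. Cover $[0,1/2]$ by at most $1+\log_2n$ blocks, each of the form $(b/2,b]$, or $[0,b]$ with $b\le1/n$. On each block $nu(1-u)+1\ge nb/4$, so each block contributes at most $8/x^2$.

For the power, note that $np_s\le\min(n,s^{-2})$, so that $\int_0^1(1+\sqrt{np_s})\,ds<2+\log n$. Since $M=\int_0^1(\int_{\psi>s}g)\,ds$, there is $s$ such that
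\[
y:=\int_{\psi>s}g\ \ge\ \kappa\,(1+\sqrt{np_s}).
\]
As $y\le n\eps\le\sqrt n$, we have $p_s\le\kappa^{-2}\le1/2$. The variable $N_n(s)-np_s$ has mean $y-\eps np_s\ge y-\sqrt{np_s}\ge y/2$ and variance at most $np_s+y\le2y^2/\kappa$. It is therefore at least $y/4$ with probability at least $1-32/\kappa$, and then $\HC(\psi)\ge\kappa/4$.
\end{proof}

\begin{thm}\label{thm:upper}
There is a level-$\alpha$ test based on $T(\psi_*)$ with power at least $1-C\Lambda/\sqrt\cH$ against every alternative with $\cH\ge C\Lambda^2$. In particular, $\lambda_n\le C\Lambda_n^2$. There is also a level-$\alpha$ test based on $\HC(\psi_*)$ with power at least $1-C\Lambda\log n/\sqrt\cH$ against every alternative with $\cH\ge C\Lambda^2\log^3n$.
\end{thm}

\begin{proof}
Let the intensity be $g_\nu$, and suppose $\cH\ge4$. By Lemma~\ref{lem:score}, \eqref{load} and Lemma~\ref{lem:I}(d),
\[
M=\int\psi_*g_\nu\ge\frac{\nu(\Theta)}{2\Lambda}\ge\frac{\sqrt\cH}{4\Lambda}.
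\]
Apply Lemma~\ref{lem:tests} with the critical values $6+\log(1/\alpha)$ and $\sqrt{8(1+\log_2n)/\alpha}$, respectively.
\end{proof}

\subsection{Lower bounds}

We superpose many weak signals drawn at random from a measure that nearly attains the capacity. A plain second moment argument does not suffice, because $\|g_\theta\|$ can be very large or infinite. We therefore split each signal into a part $u_\theta$ with small second moment and a part $v_\theta$ with small mass. The second part may produce many observations in total. We only require that it rarely produces two from the same signal.

\begin{prp}\label{prp:hide}
Let $\rho$ be a distribution on $\Theta$, let $K\ge1$ be an integer, and let $\delta\in(0,1/16]$. Let $h_\theta=u_\theta+v_\theta$ be a multiple of $q_\theta$, where $u_\theta,v_\theta\ge0$ are jointly measurable, and let $\bar h=\int h_\theta\,\rho(d\theta)$ be integrable. Suppose that
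\[
I(K\bar h)\le\delta,\qquad\text{and}\qquad \|u_\theta\|\le1,\quad K|v_\theta|\big(|v_\theta|+\|u_\theta\|^2\big)\le\delta\quad\text{for all }\theta .
\]
Then for every level-$\alpha$ test, the infimum of the power over the alternatives with intensity of the form $h_{\theta_1}+\dots+h_{\theta_K}$ is at most $\alpha+C_0\sqrt\delta$, where $C_0$ is an absolute constant.
\end{prp}

\begin{proof}
In this proof all constants are absolute. Let $\Poi(h)$ be the law of the Poisson process with intensity $h$. The Hellinger affinity of $\Poi(h)$ and $\Poi(h')$ is $\exp(-\frac12\int(\sqrt h-\sqrt{h'})^2)$, so
\begin{equation}\label{poi}
\TV\big(\Poi(h),\Poi(h')\big)^2\le\int\big(\sqrt h-\sqrt{h'}\big)^2 .
\end{equation}
Draw $\theta_1,\dots,\theta_K$ iid from $\rho$, and set $g=\sum_kh_{\theta_k}$ and $\eps=|g|/n$.

\medskip\noindent
{\em Step 1: Poissonization.} By Lemma~\ref{lem:I}(b), $\bbE|g|=K|\bar h|\le2\sqrt{n\delta}$. So $\bbE[\sqrt n\,\eps]\le2\sqrt\delta$, and the event $\eps>n^{-1/2}$ has probability at most $2\sqrt\delta\le1/2$.

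Given a test for $n$ observations, define a test for a point process by applying it to $n$ of the points, taken in random order, and by accepting if there are fewer than $n$ points. Under an intensity of total mass $2n$, this multiplies the rejection probability by $\zeta=\bbP(\mathrm{Poisson}(2n)\ge n)\ge1/2$. When $\eps\le n^{-1/2}$, \eqref{thin} and \eqref{poi} show that $\Poi(2(1-\eps)m+2g)$ is within $\sqrt{2n}\,\eps$ of $\Poi(2m+2g)$. Hence, if $\varpi$ is the infimum in the statement,
\[
\zeta(\varpi-\alpha)\le5\sqrt\delta+\TV\big(\Poi(2m),\ \bbE\,\Poi(2m+2g)\big).
\]
It remains to bound the last term by $C\sqrt\delta$. We rename $2m,2h_\theta,2u_\theta,2v_\theta$ as $m,h_\theta,u_\theta,v_\theta$. This doubles $I$, $|\cdot|$ and $\|\cdot\|^2$, so the hypotheses hold with $4\delta$ in place of $\delta$ and with $\|u_\theta\|^2\le2$.

The mixture $\bbE\,\Poi(m+g)$ is the law of a $\Poi(m)$ background together with $K$ iid clusters. Given $\theta_k$, the $k$th cluster consists of $\Poi(u_{\theta_k})$ points, called $u$-points, and of independent $\Poi(v_{\theta_k})$ points, called $v$-points. We remove the clusters in stages and bound the cost of each stage in total variation.

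\medskip\noindent
{\em Step 2: the region where the mean signal exceeds the background.} Let $A=\{K\bar h>m\}$. From the definition of $I$,
\[
\int_AK\bar h+\|K\bar h\,1_{A^c}\|^2\le2I(K\bar h)\le8\delta .
\]
Deleting all cluster points in $A$ thus costs at most $8\delta$. We may now restrict $u_\theta$ and $v_\theta$ to $A^c$. This preserves the hypotheses, and gives $K\|\bar h\|\le\sqrt{8\delta}$.

\medskip\noindent
{\em Step 3: clusters with $v$-points.} Delete every cluster with two or more $v$-points. This costs at most $K\sup_\theta|v_\theta|^2\le4\delta$.

Let $\xi_k$ indicate that cluster $k$ has exactly one $v$-point. We next delete the $u$-points of these clusters. Condition on the $\theta_k$, on all the $v$-points, and on the $u$-points of the other clusters. The points to be deleted, together with the background, then have law $\Poi(m+U)$, where $U=\sum_k\xi_ku_{\theta_k}$. By \eqref{poi}, this law is within $\|U\|$ of $\Poi(m)$. Since $\bbP(\xi_k=1\mid\theta_k)\le|v_{\theta_k}|$ and $0\le\bbE[\xi_ku_{\theta_k}]\le\bar h$,
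\[
\bbE\|U\|^2\le K\sup_\theta|v_\theta|\,\|u_\theta\|^2+K^2\|\bar h\|^2\le12\delta .
\]
So this deletion costs at most $\sqrt{12\delta}$.

\medskip\noindent
{\em Step 4: the remaining clusters.} The clusters are still iid and independent of the background. Given $\theta$, a cluster is $\Poi(u_\theta)$ with probability $e^{-|v_\theta|}$, is a single point with sub-probability density $e^{-|v_\theta|}v_\theta$, and is empty otherwise. Let $\bar v=\int e^{-|v_\theta|}v_\theta\,\rho(d\theta)\le\bar h$. The likelihood ratio $L$ of the background plus one cluster, relative to the background alone, satisfies
\[
L-1=\int e^{-|v_\theta|}(L_\theta-1)\,\rho(d\theta)+\Big(\sum_x\frac{\bar v(x)}{m(x)}-|\bar v|\Big),
\qquad L_\theta=e^{-|u_\theta|}\prod_x\Big(1+\frac{u_\theta(x)}{m(x)}\Big).
\]
Here $x$ runs over the observed points, and the term in $\bar v$ comes from the Mecke formula \citep{lastpenrose}. Under $\Poi(m)$, that term has mean zero and variance $\|\bar v\|^2\le\|\bar h\|^2$. Also, since $0\le\langle u_\theta,u_{\theta'}\rangle\le2$,
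\[
0\le\bbE\big[(L_\theta-1)(L_{\theta'}-1)\big]=e^{\langle u_\theta,u_{\theta'}\rangle}-1\le4\langle u_\theta,u_{\theta'}\rangle .
\]
So the first term has second moment at most $4\|\bar h\|^2$. Thus one cluster moves the law of the background by at most $3\|\bar h\|$. Adding the same independent points to two processes cannot increase their distance. Removing the $K$ clusters one at a time therefore costs at most $3K\|\bar h\|\le3\sqrt{8\delta}$. Summing the costs completes the proof.
\end{proof}

\begin{thm}\label{thm:lower}
In every model, $\lambda_n\ge c\,\Lambda_n^{2/3}$. If $\|g_\theta\|^2\le B$ for all $\theta$, then $\lambda_n\ge c\,\Lambda_n/\sqrt B$.
\end{thm}

\begin{proof}
Fix $\delta\in(0,1/16]$ with $\alpha+C_0\sqrt\delta<1-\alpha$. Choose $\nu$ with $I(g_\nu)\le1$ and $\Lambda':=\nu(\Theta)\ge\max(1,\Lambda/2)$, and let $\rho=\nu/\Lambda'$. Since $\lambda_n\ge1$, we may assume in each part that $\Lambda^{2/3}$, respectively $\Lambda/\sqrt B$, exceeds a large constant. The integers $K$ below are then positive.

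For the first bound, let $\eta=(\Lambda')^{-2/3}\le1/2$ and $K=\lfloor\delta/(4\eta^2)\rfloor$. Let $h_\theta=\tau_\theta g_\theta$, where $\tau_\theta$ is defined by $I(h_\theta)=\eta$. Lemma~\ref{lem:I}(a) gives $\tau_\theta\le\sqrt\eta$. Hence
\[
K\bar h\le\frac{K\sqrt\eta}{\Lambda'}\,g_\nu\le\delta\,g_\nu,\qquad\text{so that}\qquad I(K\bar h)\le\delta .
\]
Let $u_\theta=h_\theta1_{\{h_\theta\le m\}}$ and $v_\theta=h_\theta1_{\{h_\theta>m\}}$. Then $\|u_\theta\|^2+|v_\theta|\le2I(h_\theta)=2\eta$, so Proposition~\ref{prp:hide} applies. By superadditivity, each alternative in that proposition has
\[
I(g)\ge K\eta\ge\delta(\Lambda')^{2/3}/8 .
\]
By Lemma~\ref{lem:I}(d), every level-$\alpha$ test thus has power less than $1-\alpha$ against some alternative with $\cH\ge c\Lambda^{2/3}$.

For the second bound, note that $B\ge I(g_\theta)=1$. Take $h_\theta=u_\theta=g_\theta/\sqrt B$, $v_\theta=0$ and $K=\lfloor\delta\Lambda'\sqrt B\rfloor$. Again $K\bar h\le\delta g_\nu$, and Proposition~\ref{prp:hide} applies. Now $I(h_\theta)\ge1/B$, so $I(g)\ge K/B\ge\delta\Lambda'/(2\sqrt B)$.
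\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give \eqref{main}, and with it the criterion for adaptation.

\begin{cor}\label{cor:main}
For any sequence of models, the following are equivalent.
\begin{enumerate}
\item[(i)] Some sequence of tests is first-order optimal.
\item[(ii)] $\Lambda_n=n^{o(1)}$.
\item[(iii)] The sum test based on $T(\psi_*)$ is first-order optimal.
\item[(iv)] The higher criticism test based on $\HC(\psi_*)$ is first-order optimal.
\end{enumerate}
Moreover, $\lambda_n$ is bounded if and only if $\Lambda_n$ is bounded.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:upper}, (ii) implies (iii) and (iv), and each of these implies (i). If $\Lambda_n\ge n^\gamma$ along a subsequence, then $\lambda_n\ge c\,n^{2\gamma/3}$ along it by Theorem~\ref{thm:lower}, so (i) fails. The last claim follows from \eqref{main}.
\end{proof}

\section{Scan tests}\label{sec:scan}

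\subsection{A sum and a scan}

Let $\Theta_0\subset\Theta$ be a nonempty finite set, of size $\cN$, with the following property: for every $\theta$ with $t_\theta>\log n$, there is $\theta'\in\Theta_0$ such that $\int|q_\theta-q_{\theta'}|\le n^{-1/2}$. Consider the test that rejects when
\begin{equation}\label{scan}
T(\psi_*)\ge6+\log(2/\alpha)\qquad\text{or}\qquad\max_{\theta\in\Theta_0}T(\psi_\theta)\ge6+\log(2\cN/\alpha).
\end{equation}

\begin{thm}\label{thm:scan}
The test \eqref{scan} has level $\alpha$. It has power at least $1-\alpha$ against every alternative with $\cH\ge C\Lambda\log(n\cN)$. Consequently, if $\|g_\theta\|^2\le B$ for all $\theta$, then
\[
c\,\Lambda_n/\sqrt B\le\lambda_n\le C\,\Lambda_n\log(n\cN).
\]
\end{thm}

So $\lambda_n=\Lambda_nn^{o(1)}$ when $B$ and $\log\cN$ are $n^{o(1)}$. The condition on $B$ says that the second moment of each likelihood ratio locates its detection threshold to first order.

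\begin{proof}
The level follows from Lemma~\ref{lem:tests}(a) and the union bound. Let $g=g_\nu$ be the intensity of the alternative. If $\nu(\Theta)\ge C_1\Lambda$ for a large constant $C_1$, then $\int\psi_*g\ge C_1/2$, and the sum has the required power by Lemma~\ref{lem:tests}(a).

Suppose then that $\nu(\Theta)<C_1\Lambda$, and let $w=g/(m+g)$. Since $I(g)=\int(\int g_\theta w)\,\nu(d\theta)$, there is $\theta$ with
\[
\int g_\theta w\ge\frac{I(g)}{C_1\Lambda}\ge C_2\log(n\cN),
\]
where $C_2>1$ is as large as we please if $C$ is large. The left side is at most $t_\theta$, so $t_\theta>\log n$, and $\theta$ has a neighbor $\theta'\in\Theta_0$. By \eqref{t}, $t_\theta\int|q_\theta-q_{\theta'}|\le2$. Lemma~\ref{lem:I}(a) gives $I(t_\theta q_{\theta'})\le3$, and hence $t_\theta\le3t_{\theta'}$. Therefore $\int g_\theta w\le2+3\int g_{\theta'}w$.

Next, $g_{\theta'}w\le g\psi_{\theta'}$ where $g\ge g_{\theta'}$, and $g_{\theta'}w\le g_{\theta'}\psi_{\theta'}$ where $g\le g_{\theta'}$. Thus
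\[
\int\psi_{\theta'}g\ge\int g_{\theta'}w-1\ge\tfrac13\big(C_2\log(n\cN)-5\big),
\]
and the scan has the required power by Lemma~\ref{lem:tests}(a). The lower bound is in Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Sharpness of the exponents}

The next two examples show that both exponents in \eqref{main} are attained. They also show that neither $\cN$ nor $B$ can be dropped from Theorem~\ref{thm:scan}.

\begin{rem}[the exponent $2$]
Let $P$ be uniform on $[0,1]$, and let $D\le\sqrt n$ be a large integer. Cut $[0,1]$ into $DL$ equal cells, and let the $Q_\theta$ be the uniform distributions on unions of $L$ cells. Then $I(tq_\theta)=t^2D/(n+tD)$. Hence $t_\theta\ge\sqrt{n/D}$, and $\Lambda\le2\sqrt D$ because $|g_\nu|\le2\sqrt n$ for feasible $\nu$. The alternatives $(n^{-1/2},\delta_\theta)$ have $I(g)\ge D/2$. Draw $\theta$ uniformly and let $L\to\infty$. The observations then fall in distinct cells, whose memberships in $\theta$ are asymptotically independent, so the law of the sample tends to the null in total variation. For large $L$ we get $\lambda_n\ge cD\ge c\Lambda_n^2$.
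\end{rem}

\begin{rem}[the exponent $2/3$]
Let $L$ be a large integer and $n\ge2L^{12}$. For $\theta=1,\dots,L^{12}$, take disjoint sets $A_\theta,B_\theta$ with $nP(A_\theta)=1$ and $nP(B_\theta)=L^{-8}$, and let
\[
Q_\theta=(1-1/L)\,P(\cdot\mid A_\theta)+(1/L)\,P(\cdot\mid B_\theta).
\]
Then $t_\theta\le4$ by \eqref{t}, and $\|q_\pi\|^2\le2L^{-6}$ for uniform $\pi$. So $\Lambda\ge cL^3$ by \eqref{caplow}.

An intensity $g=\sum_\theta z_\theta q_\theta$ has $I(g)\le\sum z_\theta^2+\sum z_\theta/L$. If $I(g)\ge CL^2$, then $\sum z_\theta\ge CL^3/2$ or $\sum(z_\theta/L)^2\ge C/2$. In the first case, the score $L^{-2}1_{\cup B_\theta}$ detects the alternative by Lemma~\ref{lem:tests}(a). In the second, let $Y$ count the pairs of observations lying in the same $B_\theta$. Its null mean is at most $L^{-4}$. Under the alternative, with $r_\theta\ge z_\theta/(nL)$ the probability of $B_\theta$, we have $\bbE Y=\binom n2\sum r_\theta^2\ge C/8$ and
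\[
\operatorname{Var}Y\le\bbE Y+n^3\sum r_\theta^3\le\bbE Y+(4\,\bbE Y)^{3/2}.
\]
So rejecting when $Y\ge1$ detects the alternative. Combining the two tests gives $\lambda_n\le CL^2\le C\Lambda_n^{2/3}$.
\end{rem}

\section{Examples}\label{sec:examples}

In applications, the envelope of the oracle scores bounds the capacity and provides an explicit test.

\begin{prp}\label{prp:envelope}
Let $E:\cX\to[0,1]$ be measurable, with $\psi_\theta\le E$ almost everywhere for each $\theta$. Let $\sigma^2=\max(1,\int E^2m)$. Then $\Lambda\le2\sigma$. Moreover, Theorems~\ref{thm:upper} and~\ref{thm:scan} hold for the tests that use $E/\sigma$ in place of $\psi_*$, with $\sigma$ in place of $\Lambda$ in the upper bounds.
\end{prp}

\begin{proof}
The function $\psi=E/\sigma$ is a score, and $\int\psi g_\theta\ge\int\psi_\theta g_\theta/\sigma=1/\sigma$. These are the only properties of $\psi_*$ that were used. If $I(g_\nu)\le1$, then Lemma~\ref{lem:I}(c) gives $1\ge J(\psi,g_\nu)\ge\int\psi g_\nu-1\ge\nu(\Theta)/\sigma-1$.
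\end{proof}

To construct $E$ we use the following observation. Suppose that $g_\theta\ge\gamma_1g_\theta(x)$ and $m\le\gamma_2m(x)$ on a set of measure $V$, where $\gamma_1\le1\le\gamma_2$. Restricting the integral $I(g_\theta)=1$ to that set gives
\begin{equation}\label{harnack}
\psi_\theta(x)^2m(x)\le\frac{g_\theta(x)^2}{m(x)+g_\theta(x)}\le\frac{\gamma_2}{\gamma_1^2V}.
\end{equation}

\subsection{Unimodal models}

Let $F$ be a fixed distribution on $\bbR$ with a bounded unimodal density $f$. Without loss of generality, $f$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$, and $f(0)=\operatorname{ess\,sup}f$. Take $P=F$ and $Q_\theta=F(\cdot-\theta)$ for $\theta\in\bbR$, so that the effect sizes have an arbitrary distribution. In this subsection and the next, constants may also depend on $F$, and $n$ is large. Define
\[
d_n=\int\min\{1,nf(x)\}\,dx .
\]
This is roughly the number of unit intervals that a null sample occupies.

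\begin{thm}\label{thm:unimodal}
We have $\Lambda_n\le C(\sqrt{d_n}+\log n)$ and $\lambda_n\le C(\sqrt{d_n}+\log n)\log n$. A first-order optimal test exists if and only if all the moments of $F$ are finite.
\end{thm}

\begin{proof}
Let $W=\{f\ge f(0)/2\}$, an interval of length $w\in(0,\infty)$. Taking $A=\theta+W$ in \eqref{t} gives
\begin{equation}\label{peak}
t_\theta\le C\Big(1+\sup_{\theta+W}\sqrt m\Big).
\end{equation}

\noindent
{\em The capacity.} For each $k\ge0$, the set $\{2^k<m\le2^{k+1}\}$ is a union of at most two intervals. This splits $\{m>1\}$ into at most $C\log n$ intervals. For $x$ interior to one of them, say $G$, let $\ell(x)=\min\{w/2,\operatorname{dist}(x,\partial G)\}$. Then $m\le2m(x)$ at distance less than $\ell(x)$ from $x$.

For any $\theta$, the set $\{y:g_\theta(y)\ge g_\theta(x)/2\}$ is an interval containing $x$ and $\theta+W$. It therefore contains an open interval of length $\ell(x)$ with endpoint $x$. By \eqref{harnack}, $\psi_\theta(x)^2m(x)\le8/\ell(x)$. So Proposition~\ref{prp:envelope} applies with $E^2=\min\{1,8/(m\ell)\}$ on these intervals and $E=1$ elsewhere. An interval $G$ at level $k$ has length $|G|\le n2^{-k}$, so
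\[
\int_GE^2m\le\frac{16|G|}{w}+2\int_0^{|G|}\min(2^{k+1},8/z)\,dz\le C(|G|+\log n).
\]
The lengths $|G|$ sum to at most $d_n$, and $\int_{m\le1}m\le d_n$. Hence $\int E^2m\le C(d_n+\log^2n)$.

\medskip\noindent
{\em The price.} By \eqref{peak}, $t_\theta>\log n$ forces $\theta+W$ to meet the interval $\{m>1\}$, whose length is at most $n$. Also $\int|q_\theta-q_{\theta'}|\le2f(0)|\theta-\theta'|$. So Theorem~\ref{thm:scan} applies with $\cN\le Cn^{3/2}$.

\medskip\noindent
{\em All moments finite.} For every $\gamma>0$, Markov's inequality gives
\[
d_n\le2n^\gamma+nF(\{|x|>n^\gamma\})\le Cn^\gamma,
\]
with $C$ depending on $\gamma$. Thus $\Lambda_n=n^{o(1)}$, and Corollary~\ref{cor:main} applies.

\medskip\noindent
{\em Some moment infinite.} After a reflection if needed,
\[
a_*:=\liminf_{x\to\infty}\frac{\log(1/f(x))}{\log x}<\infty .
\]
Since $f(x)\le1/x$ for $x>0$, we have $a_*\ge1$. Let $\gamma=1/(4a_*)$. Let $y\to\infty$ along a sequence with $f(y)\ge y^{-a_*-1/12}$, and define $R$ by $y=R^{1+\gamma}$. Eventually $f(R)\le R^{-a_*+1/12}$, and so $f(R)/f(y)\le R^{1/2}$. Take $n=\lceil1/f(R)\rceil$. Then
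\[
R\le n\le R^C,\qquad nf(R)\le2,\qquad nf(y)\ge R^{-1/2}.
\]
Let $\pi$ be uniform on $[2R,3R]$. By \eqref{peak}, $t_\theta\le C$ on this interval. We have $q_\pi\le f$ on $(-\infty,0]$, $q_\pi\le1/R$ everywhere, and $q_\pi(x)\le f(x-3R)$ for $x>y$, as $y\ge6R$ eventually. So $q_\pi\le u+v$, where
\[
u=q_\pi1_{(0,y]}+f1_{\bbR\setminus(0,y]},\qquad v=\big(f(\cdot-3R)-f\big)1_{(y,\infty)}\ge0 .
\]
These functions satisfy
\[
\|u\|^2\le\frac1{Rnf(y)}+\frac1n\le2R^{-1/2},\qquad |v|=\int_{y-3R}^yf\le3Rf(y/2)\le6R^{-\gamma}.
\]
By Lemma~\ref{lem:I}, $I(Sq_\pi)\le S^2\|u\|^2+S|v|\le1$ for $S=R^\gamma/12$. By \eqref{caplow}, $\Lambda_n\ge cR^\gamma\ge c\,n^{\gamma/C}$ along this sequence. Corollary~\ref{cor:main} then rules out a first-order optimal test.
\end{proof}

\subsection{Power-law models}

We keep the same setting, and assume that for some $a>0$ and $b\in\bbR$,
\begin{equation}\label{power}
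f(x)\asymp x^{-a-1}(\log x)^b\quad\text{and}\quad f(-x)=O(f(x)),\qquad x\to\infty .
\end{equation}

\begin{thm}\label{thm:power}
Under \eqref{power}, with $R_n=(n\log^bn)^{1/(a+1)}$,
\[
c\sqrt{R_n}\le\lambda_n\le C\sqrt{R_n}\,\log n .
\]
\end{thm}

\begin{proof}
Write $R=R_n$. Then $nf(R)\asymp1$, $d_n\asymp R$ and $R\le n$. The upper bound follows from Theorem~\ref{thm:unimodal}.

Restricting the family can only lower the price, so for the lower bound we take $\Theta=[R,2R]$. There $t_\theta\le C$ by \eqref{peak}. On $[0,4R]$ we have $m\ge c$. Outside $[0,4R]$ we have $q_\theta\le Cf$, because $q_\theta(x)\le f(x)$ for $x<0$ and $q_\theta(x)\le f(x/2)$ for $x>4R$. Hence $\|q_\theta\|^2\le Cf(0)+C/n$, and so $\|g_\theta\|^2\le C$. For uniform $\pi$ we have $q_\pi\le1/R$, which gives $\|q_\pi\|^2\le C/R$ in the same way. By \eqref{caplow}, the restricted family has capacity at least $c\sqrt R$. Apply the second part of Theorem~\ref{thm:lower}.
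\end{proof}

For Cauchy noise, for instance, every test needs about $n^{1/4}$ times as many observations as the oracle for some distribution of effects. So the first-order optimality of the scan in \citep{acy}, established for a single effect size, extends to arbitrary effects neither for the scan nor for any other test. The hard alternatives above have about $\sqrt{R_n}$ effects of size about $R_n$. In the parameterization of \citep{acy}, this is the point $r=1$, $\beta=1-1/(2a+2)$, which lies on their boundary for threshold tests, $r=(1+1/a)(2\beta-1)$.

\subsection{Gaussian models of growing dimension}

Let $P=N(0,\mathrm I_k)$ and $Q_\theta=N(\theta,\mathrm I_k)$ for $\theta\in\bbR^k$, with $k=k_n$. Laurent, Marteau and Maugis-Rabusseau \citep{lmm} study two-component mixtures of this kind in the dense regime, and ask about the role of the dimension in the sparse regime. For arbitrary mixing distributions there is a sharp condition.

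\begin{thm}\label{thm:gauss}
A first-order optimal test exists if and only if $k_n=o(\log n)$.
\end{thm}

\begin{proof}
Let $L=\log n$, and suppose that $k\le L$. By Gaussian concentration, $nP(|x|_2>3\sqrt L)\le1$. Fix $\theta$, and fix $x$ with $|x|_2\le3\sqrt L$. Let $x'$ be the point of the segment $[x,\theta]$ at distance $\min(\sqrt k,|x-\theta|_2)$ from $x$. Every $y$ in the ball of center $x'$ and radius $\sqrt k$ satisfies
\[
|y-\theta|_2\le\max(|x-\theta|_2,\sqrt k),\qquad |y-x|_2\le2\sqrt k .
\]
So on this ball $g_\theta\ge e^{-k/2}g_\theta(x)$ and $m\le e^{6\sqrt{kL}}m(x)$. Let $V$ be its volume. By \eqref{harnack}, we may take $E^2=\min\{1,e^{k+6\sqrt{kL}}/(Vm)\}$ on $\{|x|_2\le3\sqrt L\}$ and $E=1$ elsewhere. Then
\[
\int E^2m\le1+e^{k+6\sqrt{kL}}\,(9L/k)^{k/2},
\]
which is $n^{o(1)}$ when $k=o(L)$. Proposition~\ref{prp:envelope} gives $\Lambda_n=n^{o(1)}$.

Conversely, let $j=\min(k,\lfloor L\rfloor)$, and let $\pi$ be uniform on $\{-1,1\}^j\times\{0\}^{k-j}$. Then $\|q_\pi\|^2=(\cosh1)^j/n$. For $\theta$ in this set, the half-space $A=\{x:\theta^\top x\ge j\}$ has $Q_\theta(A)=1/2$ and $P(A)\le e^{-j/2}$. So $t_\theta\le4\sqrt n\,e^{-j/4}$ by \eqref{t}. By \eqref{caplow},
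\[
\Lambda_n\ge\tfrac14\big(\sqrt e/\cosh1\big)^{j/2}.
\]
Since $\sqrt e>\cosh1$, this is not $n^{o(1)}$ unless $k=o(L)$. In both directions we conclude by Corollary~\ref{cor:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

When the class of signal distributions is closed under mixing, thresholding one well-chosen transform of the data is first-order optimal whenever anything is. A scan is needed for a different purpose: it reduces the price when that price is necessarily polynomial.

\paragraph{Exact price}
Corollary~\ref{cor:main} settles in every model whether adaptation is possible. When it is not, we determine the exponent of $\lambda_n$ only under the conditions of Theorem~\ref{thm:scan}. The examples of Section~\ref{sec:scan} show that the capacity alone cannot determine that exponent in general, since coincidences among observations can carry additional information. We have also not removed the logarithmic gap in Theorem~\ref{thm:power}.

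\paragraph{Dense mixtures and unknown nulls}
Our arguments use $\eps\le n^{-1/2}$, which makes the signal act as a nonnegative addition to the null intensity. For larger $\eps$, different signals can cancel one another, and we do not know the analogue of \eqref{capacity}. We have also taken $P$ to be known. A criterion of the same kind for composite nulls would be of interest.

\end{document}
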